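# Automorphic forms and cone metrics on ball quotients

Claude

*Autonomous unpublished manuscript*

Allcock, Carlson and Toledo [A-C-T] put a complex hyperbolic metric on the moduli space of cubic surfaces. Borcherds [B1] used a modular form of weight $-3$ to produce an automorphic form vanishing on the nodal surfaces. In dimension $n$ his construction turns the poles of modular forms of weight $1-n$ into divisors.

The aim of this paper is to show that the poles of modular forms of weight $-1-n$ prescribe deformations of the metric itself. For every ball quotient of dimension at least 3 and every totally geodesic divisor, we determine exactly which small changes of the cone angles along the divisor can be realized by complex hyperbolic metrics. We then work out the answer for cubic surfaces.

Let $V$ be a Hermitian space of signature $(n,1)$, let $B$ be its ball of negative lines, and let $\Gamma\subset PU(V)$ be a lattice, not necessarily arithmetic. (Our signs are opposite to those of [B1].) We assume that $n\ge3$, or that $n=2$ and $\Gamma$ is cocompact. Let $\mathcal H$ be a set of hyperplanes of $B$ whose union is the inverse image of an algebraic divisor of $\Gamma\backslash B$. Let $t$ be a $\Gamma$-invariant real function on $\mathcal H$ with $|t|=\max|t_H|<1/3$.

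A *cone metric of type $t$* is a $\Gamma$-invariant Kähler metric on the complement of the hyperplanes, locally holomorphically isometric to $B$, with the following property. Near each point lying on just one hyperplane $H$, it is the pullback of the metric of the unit ball by
$$(z_1^{\,1-t_H},z_2,\dots,z_n),$$
in some coordinates with $H=\{z_1=0\}$. So the angle around $H$ is $2\pi(1-t_H)$. If $t_H=0$ we ask only that the metric extend as a Kähler metric across such points.

For $H=r^\perp$ let $P_H$ be the orthogonal projection of $V$ onto $\mathbf Cr$. Its traceless part $Q_H=P_H-\frac1{n+1}$ lies in $\mathfrak g=\mathfrak{sl}(V)$ and is fixed by the stabilizer of $H$. So we have a cycle with coefficients in $\mathfrak g$, with a class
$$c(t)=\sum_H t_H\,[H]\otimes Q_H\in H^2(\Gamma,\mathfrak g).$$

**Theorem 1.** *There is an $\epsilon>0$, depending on $\Gamma$ and $\mathcal H$, such that for $|t|<\epsilon$ a cone metric of type $t$ exists if and only if*

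*(A) $c(t)=0$, and*

*(B) for every codimension 2 intersection $F$ of hyperplanes and every $H\supset F$, the operator $t_HP_H$ commutes with $\sum_{H'\supset F}t_{H'}P_{H'}$.*

Both conditions are homogeneous, so one nonzero solution gives a family of metrics. Condition (B) is automatic if each $H$ with $t_H\ne0$ is the mirror of a reflection preserving $t$, because that reflection commutes with the sum.

Solutions of (A) come from modular forms. Let $M\subset V$ be a lattice over the integers of an imaginary quadratic field, with all norms $\langle x,x\rangle$ in $\mathbf Z$. We regard it as an even lattice under $(x,y)=2\,\mathrm{Re}\langle x,y\rangle$, with dual $M'$. Let $\Gamma$ be its group of unitary automorphisms acting trivially on $M'/M$.

**Theorem 2.** *Let $f_\gamma=\sum_m c_\gamma(m)q^m$, for $\gamma\in M'/M$, be holomorphic on the upper half plane and meromorphic at the cusp, with real coefficients. Suppose that*
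$$f_\gamma(\tau+1)=e^{-2\pi i\langle\gamma,\gamma\rangle}f_\gamma(\tau),\qquad
f_\gamma(-1/\tau)=\frac{i^{\,n-1}\tau^{-1-n}}{\sqrt{|M'/M|}}\sum_\delta e^{2\pi i(\gamma,\delta)}f_\delta(\tau).$$
*Then*
$$t_H=\sum_{v\in M',\ v^\perp=H}\langle v,v\rangle\,c_v(-\langle v,v\rangle)$$
*satisfies (A). So if it satisfies (B), there are cone metrics of type $st$ for all small real $s$.*

For cubic surfaces, $M$ is the unimodular lattice of signature $(4,1)$ over the Eisenstein integers $\mathcal E$, and $M'/M\cong M/\sqrt{-3}M=\mathbf F_3^5$. The quotient $\Gamma\backslash B$ is the moduli space of marked stable cubic surfaces.

Vectors of norm 1 and 2 are called short and long roots. Their mirrors correspond to surfaces with a node and to surfaces with an Eckardt point. These mirrors form 36 and 45 orbits under $\Gamma$, indexed by the pairs $\pm x$ of norm 1 and 2 in $\mathbf F_3^5$ [A-F, 2.1]. We call these pairs the short and long classes.

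**Theorem 3.** *A sufficiently small function $t$ on these 81 classes is the type of a cone metric if and only if*

*(i) for each short class $e$ we have $t_e=\frac12\sum_{r\not\perp e}t_r-\sum_{r\perp e}t_r$, the sums being over long classes, and*

*(ii) whenever $r$ is long and $t_r\neq0$, the reflection in $r$ preserves the restriction of $t$ to the long classes.*

On Riemann surfaces [Tr] and closed real hyperbolic 3-manifolds [H-K], all small changes of cone angles are possible. In higher complex dimensions, families of complex hyperbolic cone metrics have come from special differential equations. These were found by Deligne–Mostow and Thurston on configuration spaces [D-M], [Th], by Couwenberg–Heckman–Looijenga on projective spaces [C-H-L], and by Shen on tori [Sh]. I do not know of an earlier criterion for arbitrary ball quotients.

Condition (B) is the Dunkl condition of [C-H-L]. The use of parabolic bundles to construct cone metrics follows Panov [P] and de Borbon–Panov [dB-P], who treat flat metrics. Theorem 2 combines the modularity theorem of Funke and Millson [F-M] with the residue argument of [B2]. Our results concern small changes of angle, and we make no claim about when the new holonomy groups are discrete.

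We start by cutting the problem down to compact curves and surfaces. Choose a torsion free normal subgroup $\Gamma_0$ of finite index in $\Gamma$ which lifts to $SU(V)$. Passing to $\Gamma_0$ does not change (A) or (B). Put $X=\Gamma_0\backslash B$, let $D$ be the image of the hyperplanes, and put $U=X\setminus D$. Let $L$ be the tautological line bundle, so that $K_X=L^{n+1}$.

Adding finitely many points makes $X$ projective [Mok]. We embed this variety by a high power of $L$. A curve or surface cut out by $n-1$ or $n-2$ hyperplanes is called *admissible* if it misses the added points and the cut is transverse to $X$ and to all strata of $D$.

By Bertini's theorem, every tangent vector of $U$ is tangent to an admissible curve, and every smooth point of $D$ lies on one. Also every admissible curve lies in an admissible surface. By replacing hyperplanes with general ones, one at a time, any two admissible surfaces can be joined by a chain in which neighbors share an admissible curve.

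For admissible $C\subset S$, the Lefschetz theorem [G-M, II.1.2] shows that

- $\pi_1(C\setminus D)\to\pi_1(U)$ is onto,
- $\pi_1(S\setminus D)\to\pi_1(U)$ is an isomorphism, and
- $H^2(X,\mathfrak g)\to H^2(S,\mathfrak g)$ is injective.

The theorem is stated for general sections, but admissible sections are all isotopic by Thom's isotopy lemma.

Let $S$ be an admissible surface. It meets every codimension 2 stratum of $D$, and the singularities $x$ of $S\cap D$ are ordinary multiple points. Blow them up to get $S'$. The inverse image of $D$ has simple normal crossings. Its components $Z$ are the disjoint strict transforms $Y$ and one exceptional curve for each $x$. Put
$$W_Y=t_HQ_H,\qquad W_x=\sum_{H\ni x}t_HQ_H,$$
where in the first formula $H$ is the hyperplane giving $Y$. The class $c(t)$ pulls back to $\sum_Z[Z]\otimes W_Z$. Its square on $S$, with respect to the trace form of $\mathfrak g$, is therefore
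$$c(t)^2=\sum_{Z,Z'}\mathrm{tr}(W_ZW_{Z'})\,Z\cdot Z'
=\sum_Y\mathrm{tr}(W_Y^2)\,Y^2+\sum_x\mathrm{tr}(W_x^2).\tag{1}$$
For $Z\ne Z'$ the trace is taken separately at each point of intersection.

Consider a divisor on $H$ invariant under the stabilizer of $H$. We define its *weight* to be its degree on $Y$ divided by the degree of $L$ on $Y$. Thus the divisor of an automorphic form of weight $k$ has weight $k$.

**Lemma 1.** *We have $c(t)^2\le0$, with equality if and only if (A) holds. Condition (A) is also equivalent to the following: for every $H$, the divisor*
$$\sum_{H'\ne H}t_{H'}\big((n+1)\,\mathrm{tr}(P_HP_{H'})-1\big)\,(H\cap H')$$
*on $H$ has weight $nt_H$.*

*Proof.* The self-adjoint elements of $\mathfrak g$ form a real variation of Hodge structure of weight 0 on $S$, polarized by the trace form. Along $H$ the section $Q_H$ is flat, real and of type $(0,0)$. So $c(t)|_S$ is real of type $(1,1)$.

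This class is primitive, because $H^4(S,\mathfrak g)$ is dual to $H^0(S,\mathfrak g)=\mathfrak g^{\Gamma_0}=0$. By the Hodge–Riemann relations with coefficients [Z, §2], its square is negative unless it vanishes. By Lefschetz it vanishes only if $c(t)$ does.

The normal bundle of $H$ is $L^{-1}$ up to a flat line bundle. We also have $\mathrm{tr}\,Q_H^2=n/(n+1)$ and $\mathrm{tr}(Q_HQ_{H'})=\mathrm{tr}(P_HP_{H'})-1/(n+1)$. So the last condition says that on $S$ the class $c(t)$ is orthogonal to each $[H]\otimes Q_H$. This follows from (A) and implies $c(t)^2=0$. ∎

**We now prove that (A) and (B) are sufficient.** The variation of Hodge structure $V$ has the Higgs bundle
$$E=L\oplus V/L,\qquad \theta:L\to (V/L)\otimes\Omega_X .$$
We pull it back to $S'$. The operators $W_Z$ induce diagonalizable endomorphisms of $E|_Z$ with small real eigenvalues, preserving both summands.

Give $E$ the parabolic structure whose filtration along $Z$ is by the sums of eigenspaces with eigenvalue at most $a$. Sections with values in this step are to have norm $O(|z|^{-a-\delta})$ for all $\delta>0$, where $z$ is a local equation of $Z$.

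The field $\theta$, regarded as logarithmic, has zero residues and preserves these filtrations. Along $Y$ this is because $Q_H$ is a flat Hodge endomorphism there, and so commutes with the tangential part of $\theta$. Along an exceptional curve the logarithmic form $\theta$ vanishes.

The rational Chern classes of $E$ vanish, as $E$ is the graded bundle of a flat bundle. The eigenbundles of $W_Z$ have degree zero on $Z$, for the same reason. Since $\mathrm{tr}\,W_Z=0$, the first parabolic Chern class vanishes.

By (B), the two operators at each crossing can be diagonalized simultaneously. So the formula for the second parabolic Chern character [M1, Chapter 3] reduces to half the first sum in (1). This vanishes by (A).

Without weights, $(E,\theta)$ is stable on $S'$ and on each admissible curve, because its monodromy is irreducible [S2]. So its proper saturated Higgs subsheaves have degree at most $-1$ for an integral polarization. The weights change these degrees by $O(|t|)$, so the parabolic Higgs bundles are stable when $|t|$ is small. The bound depends only on intersection numbers, so it is the same for all admissible curves and surfaces.

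A stable parabolic Higgs bundle with vanishing characteristic numbers has an adapted pluriharmonic metric, unique up to a scalar. This is due to Simpson [S1] for curves and to Mochizuki [M1, Theorem 1.4] in general.

On an admissible curve $C$, uniqueness makes the two summands of $E$ orthogonal. So we get a variation of Hodge structure of signature $(n,1)$ on $C\setminus D$. Its monodromy $\rho_C$ is irreducible. Its period map $p_C$ to $B$ has derivative $\theta|_C$, which is nowhere zero.

If $C\subset S$, the harmonic bundle on $C\setminus D$ is the restriction of the one on $S\setminus D$. Hence $\rho_C$ factors through $\pi_1(S\setminus D)=\pi_1(U)$. Using chains of surfaces, we see that the resulting representation $\rho$ of $\pi_1(U)$ is independent of $C$.

An irreducible local system on a smooth quasi-projective variety has a tame pure imaginary pluriharmonic metric. It is unique up to a scalar and compatible with restriction to curves [M2, Chapter 25]. We take this metric for $\rho$, normalized by its determinant.

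On each admissible curve it must be the Hodge metric just constructed. So it is given by a smooth $\rho$-equivariant map $p$ from the universal cover of $U$ to $B$, which restricts to $p_C$ on each $C$. Admissible curves pass through all points of $U$ in all directions, so $p$ is holomorphic and its derivative is everywhere invertible.

We pull back the metric of $B$ by $p$. The result is invariant under $\Gamma$, because $\Gamma$ permutes the admissible curves and their parabolic Higgs bundles.

It remains to find the form of $p$ near a point lying on just one hyperplane $H=\{z_1=0\}$. As $\theta$ has no residue, the local monodromy is semisimple with eigenvalues determined by the weights [S1]. If $t_H=0$ it is trivial, and the bounded map $p$ extends across $H$.

Otherwise it is a rotation through $\pm2\pi t_H$ about a hyperplane or about a point. Since $p$ is bounded, in suitable coordinates on $B$ we have
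$$p=(z_1^\beta u_1,u_2,\dots,u_n)\qquad\text{or}\qquad p=z_1^\beta(u_1,\dots,u_n).$$
Here the $u_i$ are holomorphic and $\beta\equiv\pm t_H \bmod 1$. We take $\beta$ as large as possible.

On admissible curves the weights give $|dp|=O(|z_1|^{-\max(t_H,0)-\delta})$. Together with the congruence, this forces $\beta\ge1-t_H$. The Jacobian of $p$ is a holomorphic function times $z_1^{\beta-1}$ in the first case and times $z_1^{n\beta-1}$ in the second. So its order is at least $-t_H$, and is strictly greater in the second case.

On $C\setminus D$ the Jacobian is a nowhere vanishing section $J$ of $K_X\otimes L^{-n-1}=\mathcal O$. A local generator of $L$ has Hodge norm about $|z_1|^{t_H/(n+1)}$. So the order of $J$ at a point of $C\cap H$ is the order of the Jacobian plus $t_H$, which is at least 0. Thus $J$ is holomorphic on the compact curve $C$, and is a nonzero constant.

The Jacobian therefore has order exactly $-t_H$ at every point under consideration. If $t_H=0$, the map $p$ is a local isomorphism there. If $t_H\ne0$, we are in the first case, $\beta=1-t_H$, and $z_1u_1^{1/\beta},u_2,\dots,u_n$ are local coordinates. So we have a cone metric of type $t$.

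**Next we prove that (A) and (B) are necessary.** If no $\epsilon$ works, there are cone metrics $g_j$ whose types tend to 0 and fail one of the conditions. Let $p_j$ and $\rho_j$ be their developing maps and holonomies, and let $\rho_0:\pi_1(U)\to\Gamma_0$ be the original holonomy.

**Lemma 2.** *After conjugating and passing to a subsequence, $\rho_j$ tends to $\rho_0$. The mirror of the $\rho_j$-holonomy around $H$, when this holonomy is nontrivial, tends to $H$.*

*Proof.* Normalize the $p_j$ to send a base point to the center of $B$. By Montel's theorem a subsequence converges to a holomorphic map $p$ into $B$. The $\rho_j$ are then bounded, and we may assume that they converge to some $\rho$.

Let $C$ be an admissible curve. The metrics $g_j$ are Kähler–Einstein, with volume forms of order $|z_1|^{-2t_H}$ along $H$. So the area of $C$ is a fixed multiple of $K_X\cdot C+\sum t_H\,H\cdot C$, which tends to the original area.

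Take a coordinate $z$ on $C$ at a point of $D$ and substitute $z=w^2$. The metrics $g_j|_C$ become continuous, and their curvature is at most that of a complex geodesic. So the Ahlfors–Schwarz lemma bounds them all by the Poincaré metric of the $w$-disc.

This has two consequences. First, by dominated convergence, the metric pulled back by $p$ gives $C$ its original area. Second, the mirrors of the local holonomies stay at bounded distance from the center. Their angles of rotation tend to 0, so $\rho$ kills the loops around $D$.

Hence $p$ extends to a holomorphic map $B\to B$. Such a map does not increase lengths, and this one preserves the area of every admissible curve. It is therefore an isometry, which we may take to be the identity.

Finally, the uniform bound shows that the boundary values of $p_j$ at smooth points of $D$ on $H$ converge to those of $p$. These values lie on the mirrors, so the mirrors tend to $H$. ∎

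Fix a large $j$, write $t$ for the type of $g_j$, and lift $\rho_j$ to a representation in $SU(V)$ close to $\rho_0$. The monodromy around each curve $Z$ of $S'$ is $\exp(-2\pi iR_Z)$ for a small operator $R_Z$. Around the branch given by $H$ it has
$$R_H=t_H\Big(P'_H-\frac1{n+1}\Big),$$
where $P'_H$ is the projection onto a vector $r'_H$ and is close to $P_H$.

Consider the logarithmic extension of the flat bundle to $S'$ with residues $R_Z$. Its transition functions on a fixed finite cover tend to those of the flat bundle $\rho_0$. So for large $j$ its rational Chern classes vanish. The formula for Chern classes in terms of residues [E-V, Appendix B] gives
$$\sum_{Z,Z'}\mathrm{tr}(R_ZR_{Z'})\,Z\cdot Z'=0.\tag{2}$$

We compare (1) and (2) at a multiple point $x$, ignoring hyperplanes with $t_H=0$. Put
$$T=\sum_{H\ni x}t_H,\qquad A_x=\sum_{H\ni x}t_HP_H,\qquad A'_x=R_x+\frac T{n+1}.$$
The loop around the exceptional curve is the product of the loops around the branches, and it commutes with each of them. So $A'_x$ is self-adjoint, has trace $T$, has image in the span of the $r'_H$, and has each $r'_H$ as an eigenvector. We claim that
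$$\sum_{H\ni x} t_H\,\mathrm{tr}(A'_xP'_H)=\mathrm{tr}(A_x'^2)\le\mathrm{tr}(A_x^2),\tag{3}$$
and that equality on the right implies (B) at $x$. This is clear if there is at most one hyperplane, so assume there are at least two.

Suppose the $r'_H$ do not all have the same eigenvalue. Then they split into two mutually orthogonal sets. By Lemma 2 the original normal vectors also split in this way. These lie in a plane, so there are just two of them and they are orthogonal. Then (B) holds, and all terms of (3) equal $\sum t_H^2$.

Suppose instead that the $r'_H$ all have the same eigenvalue, and span a space of dimension $d\ge2$. The eigenvalue is $T/d$, so the first two terms of (3) equal $T^2/d$. The operator $A_x$ is self-adjoint of trace $T$ on a positive definite plane, and is zero on its complement. Hence
$$T^2/d\le T^2/2\le\mathrm{tr}(A_x^2).$$
Equality makes $A_x$ a scalar on that plane, which gives (B). This proves the claim.

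Since $\mathrm{tr}(R_Y^2)=\mathrm{tr}(W_Y^2)$, subtracting (2) from (1) and using (3) gives
$$c(t)^2=\sum_x\big(\mathrm{tr}(A_x^2)-\mathrm{tr}(A_x'^2)\big).$$
The left side is at most 0 by Lemma 1, and each term on the right is at least 0. So all of them vanish, and (A) and (B) hold. This contradiction completes the proof of Theorem 1. ∎

**We now prove Theorem 2.** As in [B1], embed $B$ in the Grassmannian of negative definite planes of $M\otimes\mathbf R$. A positive vector $v\in M'$ defines a divisor of the Grassmannian, to which we attach the harmonic part of $v\otimes v$ as coefficient.

Funke and Millson [F-M, Theorem 1.1] show that the generating series of the classes of these cycles is a cusp form of weight $\frac12\mathrm{rank}_{\mathbf Z}M+2=n+3$. It is the class of a theta series, so its components transform under $SL_2(\mathbf Z)$ by the Weil representation, dually to the $f_\gamma$. They work with a subgroup of finite index, which makes no difference to linear relations.

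The divisor of $v$ meets $B$ transversely in $v^\perp$. The map sending $v\otimes v$ to the traceless part of $x\mapsto\langle x,v\rangle v$ is $U(V)$-equivariant. Restricting to $B$ and applying this map, we obtain a cusp form of weight $n+3$ with values in $H^2(\Gamma,\mathfrak g)$, with components
$$G_\gamma(\tau)=\sum_{v\in\gamma+M,\ \langle v,v\rangle>0}\langle v,v\rangle\,[v^\perp]\otimes Q_{v^\perp}\;q^{\langle v,v\rangle}.$$

Then $\sum_\gamma f_\gamma G_\gamma\,d\tau$ is a differential on the modular curve whose only pole is at the cusp. Its residue must vanish, and this residue is a nonzero multiple of $c(t)$. ∎

Here are two examples. The even unimodular lattice of signature $(10,2)$ is a Gaussian lattice with $n=5$. The reflections in its vectors with $\langle r,r\rangle=1$ are automorphisms, and $E_6/\Delta=q^{-1}+\cdots$ has weight $-6$. So the common angle around these mirrors can be varied.

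Next take $n=3$ and the lattice over $\mathbf Z[\sqrt{-2}]$ with Gram matrix
$$\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix}\oplus\frac12\begin{pmatrix}2&1+\sqrt{-2}\\1-\sqrt{-2}&2\end{pmatrix}.$$
Here $M'=M/\sqrt{-2}$ and the level is 2. So $G_0$ is a cusp form of weight 6 for $\Gamma_0(2)$, and must vanish. Its coefficient of $q$ shows that the common angle around the mirrors of the norm 1 vectors can again be varied.

**Finally we prove Theorem 3.** We first show that the solutions of (A) form a space of dimension at least 45. Up to nonzero factors, the 81 classes $[H]\otimes Q_H$ are the coefficients of $q^{1/3}$ and $q^{2/3}$ in $G$. So it is enough to show that the space of cusp forms of weight 7 with the transformation law of $G$ has dimension at most 36.

These forms take values in the even functions on $\mathbf F_3^5$. On this space $SL_2(\mathbf Z)$ acts through $SL_2(\mathbf F_3)$, with $-1$ acting as $-1$. So it is a sum of copies of the three 2-dimensional irreducible representations.

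In these, $\tau\mapsto\tau+1$ has eigenvalues $\{1,\omega\}$, $\{1,\omega^2\}$ and $\{\omega,\omega^2\}$, where $\omega=e^{2\pi i/3}$. On the even functions the eigenvalues $1,\omega,\omega^2$ have multiplicities $41,36,45$. So the three representations occur 16, 25 and 20 times.

Consider a nonzero cusp form of weight 7 with values in one of them. Its components in an eigenbasis are linearly independent, with leading exponents $a$ and $b$. Their Wronskian has weight 16 and order $a+b$, so $a+b\le4/3$.

The smallest possible values of $a+b$ in the three cases are $4/3$, $5/3$ and $1$. A space of dimension 2 would contain a form with $a+b$ larger than this by at least 1. So the three spaces have dimensions at most $1$, $0$ and $1$, and the total is at most $16+20=36$.

Now we apply Lemma 1 to a short mirror $e^\perp$. There are automorphic forms of weights 4 and 75 whose divisors are the sums of the short and of the long mirrors ([B1], [A-F, §5]). Dividing the first by $\langle z,e\rangle$ and restricting to $e^\perp$ shows that the other short mirrors cut out a divisor of weight 5. The long mirrors cut out a divisor of weight 75.

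Short mirrors that meet are orthogonal. A long mirror meeting $e^\perp$ obliquely has a root $e'+\zeta e$, where $e'\perp e$ is a short root and $\zeta$ is a unit. There are six such mirrors through each $e^\perp\cap e'^\perp$, so they account for weight 30.

The stabilizer of $e$ in $\mathrm{Aut}(M)$ maps onto the stabilizer of its image in $O(\mathbf F_3^5)$ [A-F, proof of 2.1]. By Witt's theorem it is transitive on the classes in each row of the following table.

| Classes | Number | Total weight on $e^\perp$ | $5\,\mathrm{tr}(P_HP_{H'})-1$ |
|---|---|---|---|
| short, orthogonal to $e$ | 15 | 5 | $-1$ |
| long, not orthogonal to $e$ | 30 | 30 | $3/2$ |
| long, orthogonal to $e$ | 15 | 45 | $-1$ |

So (A) implies
$$4t_e+\frac13\sum_{e'\perp e}t_{e'}=\frac32\sum_{r\not\perp e}t_r-3\sum_{r\perp e}t_r.\tag{4}$$

The short classes are the 36 root lines of $E_6$. Each is orthogonal to 15 others, and any two are orthogonal to exactly 6. So their orthogonality matrix $N$ has eigenvalues $15$ and $\pm3$. Hence $4+N/3$ is invertible, and (4) determines the $t_e$ from the $t_r$. Its solutions form a space of dimension 45, so (A) is equivalent to (4).

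To solve (4), fix a long class $r$. There are 12 short classes orthogonal to $r$, each orthogonal to 3 of the others [A-F, 3.3]. By counting, each of the remaining 24 is orthogonal to 6 of these 12. So the function equal to $-1$ on the 12 and to $\frac12$ on the 24 is an eigenvector of $N$ with eigenvalue $-3$. It follows that (4) is equivalent to (i).

It remains to examine (B). Let $K$ be a primitive positive definite sublattice of rank 2. If its roots span mutually orthogonal lines, there is no condition. Otherwise two of its roots span a lattice of determinant 1 or 3, so $K$ is $A_2\otimes\mathcal E$ or $\mathcal E^2$.

In the first case there are three long mirrors. Their classes are $r$, $s$, and the image $s'$ of $s$ under the reflection in $r$. Their projections add up to a scalar on $K$, so (B) says that $t_r(t_s-t_{s'})=0$ for each ordering of the three. Every pair of distinct non-orthogonal long classes arises in this way, by Witt's theorem and the surjectivity of $\mathrm{Aut}(M)\to O(\mathbf F_3^5)$. So these conditions together are (ii).

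In the second case there are two short mirrors $e$ and $e'$, and three long mirrors in each of the classes $e\pm e'$. The projections in each triple add up to a scalar on $K$. So (B) says that $t_e=t_{e'}$ whenever one of $t_{e\pm e'}$ is nonzero. This follows from (i) and (ii), because the reflections in $e\pm e'$ exchange the classes $e$ and $e'$. Theorem 3 now follows from Theorem 1. ∎

So every subgroup of $O(\mathbf F_3^5)$ generated by long reflections gives a family of cone metrics, with one parameter for each conjugacy class of long reflections in it. Five mutually orthogonal long classes give a five parameter family. This is presumably the one coming from the Deligne–Mostow description of cubic surfaces in [D-G-K]. The nine long classes orthogonal to a totally isotropic plane give a family in which all the nodal angles stay fixed. The nodal angles can never be varied on their own.

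The proof also shows that the bound 36 is attained. By the duality in [B2, Theorem 3.1], every solution of (A) on these 81 classes therefore comes from a modular form of weight $-5$. We have not proved the converse of Theorem 2 for other lattices.
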